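\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}

\title{Truthful Cardinal Voting is not Asymptotically Better\\ than Ordinal Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a truthful voting mechanism cannot improve the order of its distortion by reading numerical utilities. With $m$ alternatives, the optimal distortion of truthful \emph{ordinal} mechanisms is known to be $\Theta(m^{2/3})$ for unit-range utilities and $\Theta(\sqrt{m\log m})$ for unit-sum utilities. Those lower bounds rest on Gibbard's characterization, which has no known counterpart for \emph{cardinal} mechanisms. We show that both bounds hold for every cardinal mechanism that is truthful in expectation, with no assumption of continuity, unanimity or symmetry. This answers the question left by Filos-Ratsikas and Miltersen (2014) for unit-range utilities, and closes the gap left by Bhaskar and Ghosh (2018) for unit-sum utilities. For unit-range utilities we also determine the dependence on the number $n$ of voters: the optimal distortion is $\Theta(\min\{n,(nm)^{1/3},m^{2/3}\})$. As Garbea, Patel, and Pountourakis (2026) did for knapsack secretary, we choose instances on which an arbitrary cardinal rule is bounded by an ordinal one. The new tool is an identity stating that the sum of the outcomes for a report and for its negative splits into a part depending on that report and a part depending on the other voters.
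\end{abstract}

\section{Introduction}

Voting is the basic model of collective choice without money. Each of $n$ voters has a utility for each of $m$ alternatives, and a mechanism turns the reported utilities into a lottery over the alternatives. The \emph{distortion} of the mechanism is the worst-case ratio between the largest total utility of an alternative and the expected total utility of the lottery~\cite{PR06,BCH15}. Utilities are normalized before they are added. Under the \emph{unit-range} convention each voter's utilities have minimum $0$ and maximum $1$, and under the \emph{unit-sum} convention they are nonnegative and sum to $1$.

If voters were honest, one could select the alternative with the largest total. We are interested in \emph{truthful} mechanisms, in which no voter can raise her expected utility by misreporting. These are well understood when they are ordinal, that is, when they use only the voters' rankings. The optimal distortion is then $\Theta(m^{2/3})$ for unit-range utilities~\cite{FM14,Lee19} and $\Theta(\sqrt{m\log m})$ for unit-sum utilities~\cite{BCH15,BDG18}.

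Both lower bounds rely on Gibbard's theorem~\cite{Gib77}. It says that a truthful ordinal mechanism is a mixture of rules that listen to a single voter and rules that choose between two fixed alternatives. Cardinal mechanisms form a larger class, for which no such description is known, and the extra freedom is useful: with three alternatives, a truthful cardinal mechanism strictly outperforms all truthful ordinal ones~\cite{FM14}. It has remained unclear how large this advantage becomes as $m$ grows. For unit-sum utilities, Bhaskar and Ghosh~\cite{BG18} proved a cardinal lower bound of $\Omega(\sqrt m)$. For unit-range utilities the gap is polynomial, as we know of no cardinal lower bound beyond order $\sqrt m$.

In this paper, we show that the advantage is at most a constant factor under both conventions.

\subsection{Extending the ordinal barrier}

Our main contribution is a pair of impossibility results. Every truthful mechanism has distortion at least
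\[
\frac1{26}\min\bigl\{n,\ (nm)^{1/3},\ m^{2/3}\bigr\}
\]
for unit-range utilities (Theorem~\ref{thm:range}). When $n\ge m$, every truthful mechanism has distortion at least
\[
\frac1{46}\sqrt{m\ln m}
\]
for unit-sum utilities (Theorem~\ref{thm:sum}).

\paragraph{A compromise hidden behind favorites.}
Our instances have a target alternative $a$ and a group of $s$ supporters. Each supporter has $k-1$ personal favorites and values $a$ half as much as them. The favorites are spread evenly, so $a$ is the only alternative with large total utility. The remaining voters rank $a$ in the middle. A mechanism performs well only if it finds $a$. Since it sees all the utilities, it has the information to do so, and we have to show that truthfulness prevents it from using that information.

\paragraph{From cardinal to ordinal.}
We take the aim of reducing cardinal rules to ordinal ones from Garbea, Patel, and Pountourakis~\cite{GPP26}, who proved that knapsack secretary is not $1/e$-competitive. They leave the algorithm unrestricted and select instances on which its behavior is described by a few ordinal parameters. The instances are grouped by their number of large items, and a prior on that number shows that some group is hard. Here the supporters' favorites play the part of the large items. We show that for every truthful mechanism there are weights $w_1,\dots,w_m\ge0$, summing to $1$, such that on our instances the target receives probability at most
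\[
2\,\frac sn\,w_k+\frac4m .
\]
The first term is, up to the factor $2$, the probability assigned by a rule that draws a random voter and selects her $k$-th choice with probability $w_k$. The bound is proved for a symmetrized limit of the mechanism, whose distortion is no larger.

\paragraph{The reflection identity.}
In~\cite{GPP26}, cardinal information is removed by spreading values far apart and applying Ramsey's theorem. We cannot spread the values, because the supporters must value the target comparably to their favorites. We pass to a limit along vanishing perturbations, and obtain the rest from the incentive constraints.

Extend the mechanism $f$ to all real utility vectors, and write $\br$ for the reports of the other voters. We prove that, after symmetrizing and taking the limit,
\[
f(u,\br)+f(-u,\br)=A(u)+B(\br)
\]
for some functions $A$ and $B$. From this we deduce that $f$ is controlled by its values on unanimous profiles. With $F(u)=f(u,\dots,u)$, and up to an arbitrarily small perturbation on the right-hand side,
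\[
f(u^1,\dots,u^n)\ \le\ \frac1n\sum_{i=1}^n\bigl(F(u^i)+F(-u^i)\bigr)
\]
in every coordinate (Theorem~\ref{thm:domination}). This inequality takes the place of Gibbard's theorem.

\paragraph{The distributional relaxation.}
It remains to choose $k$. The weights share a budget of $1$, so they cannot all be large. A uniform prior on $k$ gives the unit-range bound, and a prior proportional to $1/k$ gives the unit-sum bound.

\subsection{Matching ordinal mechanisms}

Both lower bounds are attained, up to constants, by ordinal mechanisms that consult one random voter. For unit-sum utilities this is the harmonic rule of Boutilier et al.~\cite{BCH15}. For unit-range utilities we use a variant of the mechanisms in~\cite{FM14,Lee19}, with its parameter tuned to $n$. Section~\ref{sec:upper} gives short proofs of both guarantees.

\section{Related Work}

We review the known distortion bounds, the structure theory of truthful mechanisms, and reductions from cardinal to ordinal rules.

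\paragraph{Distortion in voting.}
Distortion was introduced by Procaccia and Rosenschein~\cite{PR06}; see~\cite{AFSV21} for a survey. For unit-sum utilities and no incentive constraints, the optimal distortion of randomized ordinal rules is $\Theta(\sqrt m)$~\cite{BCH15,EKPS22}. Our result therefore shows that truthful mechanisms with access to all utilities are asymptotically worse than manipulable rules with access only to rankings.

\paragraph{Truthful mechanisms.}
Filos-Ratsikas and Miltersen~\cite{FM14} studied unit-range utilities. They gave an ordinal mechanism with distortion $O(m^{3/4})$, an ordinal lower bound of $\Omega(m^{2/3})$, and a constant lower bound for cardinal mechanisms. Lee~\cite{Lee19} improved the upper bound to $O(m^{2/3})$. For unit-sum utilities, Bhaskar, Dani, and Ghosh~\cite{BDG18} showed that $\Theta(\sqrt{m\log m})$ is optimal among truthful ordinal mechanisms. Bhaskar and Ghosh~\cite{BG18} proved the cardinal bound $\Omega(\sqrt m)$. In an attempt to close the gap, they also constructed non-ordinal truthful mechanisms with distortion $O(\sqrt{m\log m})$. Our instances adapt the ordinal hard instances of~\cite{FM14,BDG18}. Table~\ref{tab:bounds} summarizes the bounds.

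\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Utilities}&\textbf{Truthful ordinal}&\textbf{Earlier cardinal bound}&\textbf{This work}\\
\hline
Unit-range&$\Theta(m^{2/3})$ \cite{FM14,Lee19}&none known to us beyond $\sqrt m$&$\Omega(m^{2/3})$\\
\hline
Unit-sum&$\Theta(\sqrt{m\log m})$ \cite{BCH15,BDG18}&$\Omega(\sqrt m)$ \cite{BG18}&$\Omega(\sqrt{m\log m})$\\
\hline
\end{tabular}
\caption{Distortion of truthful mechanisms, in the worst case over the number of voters.}
\label{tab:bounds}
\end{table}

\paragraph{The structure of cardinal mechanisms.}
Hylland~\cite{Hyl80} proved that truthfulness together with unanimity forces random dictatorship; see also~\cite{DPS07}. Barber\`a, Bogomolnaia, and van der Stel~\cite{BBS98} constructed a large class of truthful cardinal mechanisms, and showed that sufficiently smooth ones are mixtures of single-voter rules. Our use of mixed second derivatives is in the spirit of their work. Smoothness excludes even majority voting between two alternatives, so we work with derivatives in the sense of distributions. These need not vanish, but they have a symmetry that we can use. The link between truthfulness and convexity is classical~\cite{Mye81,Roc87}.

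\paragraph{Reductions from cardinal to ordinal rules.}
The Ramsey argument in~\cite{GPP26} builds on those of Correa, D\"utting, Fischer, and Schewior~\cite{CDFS19} and of Ezra, Feldman, Gravin, and Tang~\cite{EFGT22}. In one-sided matching, Filos-Ratsikas, Frederiksen, and Zhang~\cite{FFZ14} showed that an ordinal mechanism, random priority, is asymptotically optimal among all truthful mechanisms.

\paragraph{Position of this work.}
To our knowledge, these are the first asymptotically tight distortion bounds for the full class of truthful randomized voting mechanisms, under either normalization. We do not characterize that class. We prove a one-sided inequality, which suffices for lower bounds.

\section{Preliminaries}

\subsection{Truthful Voting}

There are $n\ge1$ voters and $m\ge2$ alternatives. Let $\Delta\subseteq\R^m$ be the set of lotteries over $[m]$. We write $e_a$ for the $a$-th unit vector, $\one_S$ for the indicator vector of $S\subseteq[m]$, and $H_j=\sum_{i\le j}1/i$. Superscripts index voters and subscripts index alternatives.

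Let $\mathcal U\subseteq\R^m$ be the set of unit-range vectors or the set of unit-sum vectors. A \emph{mechanism} is a map $f\colon\mathcal U^n\to\Delta$. We write $f(u,\br)$ for the outcome when a given voter reports $u$ and the others report $\br$. The mechanism is \emph{truthful} if, for every voter and all $u,u',\br$,
\[
u\cdot f(u,\br)\ \ge\ u\cdot f(u',\br).
\]
The welfare vector of a profile $\bu=(u^1,\dots,u^n)\in\mathcal U^n$ is $W=\sum_iu^i$. The \emph{distortion} of $f$ is the supremum over profiles of $\max_aW_a/(W\cdot f(\bu))$.

It is convenient to allow all real vectors as reports. For nonconstant $u\in\R^m$, let $\nu(u)\in\mathcal U$ be obtained by subtracting $\min_au_a$ from every coordinate and then scaling by a positive factor. For a profile of nonconstant vectors, put $W=\sum_i\nu(u^i)$. An \emph{unrestricted} mechanism is a map $f\colon(\R^m)^n\to\Delta$. It has \emph{guarantee} $\rho$ if
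\[
W\cdot f(\bu)\ \ge\ \frac1\rho\max_aW_a
\]
on every profile of nonconstant vectors. It is \emph{anonymous} if it is invariant under permuting voters, \emph{neutral} if it commutes with permuting alternatives, and \emph{symmetric} if it is both. The following symmetrization is standard; see, e.g.,~\cite{FM14}.

\begin{observation}\label{obs:extend}
If a truthful mechanism has distortion at most $\rho$, then there is a symmetric truthful unrestricted mechanism with guarantee $\rho$.
\end{observation}

\begin{proof}
Set $\nu(u)=e_1$ for constant $u$, and run the mechanism on $(\nu(u^1),\dots,\nu(u^n))$. A nonconstant $u$ orders lotteries as $\nu(u)$ does, and a constant $u$ is indifferent among all lotteries. The result is thus truthful, and it has guarantee $\rho$. Now average it over all relabelings of the voters and of the alternatives. Each relabeled mechanism is truthful and has guarantee $\rho$, and both properties are preserved by averaging.
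\end{proof}

\subsection{A Single Voter}

Fixing all reports but one gives a map $g\colon\R^m\to\Delta$ with $u\cdot g(u)\ge u\cdot g(u')$ for all $u,u'$. We call any such map truthful.

\begin{lemma}\label{lem:single}
Let $g$ be truthful, let $h(u)=u\cdot g(u)$, and let $a\in[m]$ and $z\in\R^m$.
\begin{enumerate}
\item The function $h$ is convex, and $g(u)$ is a subgradient of $h$ at $u$. Hence $g_a(z+se_a)$ is nondecreasing in $s$, and
\[
h(z+s'e_a)-h(z+se_a)=\int_s^{s'}g_a(z+\sigma e_a)\,d\sigma .
\]
\item We have $g_a(-e_a)\le g_a(u)\le g_a(e_a)$ for all $u$. Moreover, for $s>0$,
\[
|g_a(z\pm se_a)-g_a(\pm e_a)|\le 2\|z\|_\infty/s .
\]
\item If $g$ is neutral and at least $j$ coordinates of $u$ are strictly larger than $u_a$, then $g_a(u)\le1/(j+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), $h(u)=\max_{u'}u\cdot g(u')$ is a maximum of linear functions, and the maximum is attained at $u'=u$. The first claim of (ii) is truthfulness for the utilities $\pm e_a$. For the second, truthfulness for $u=z\pm se_a$ against the report $\pm e_a$ gives
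\[
s\,|g_a(u)-g_a(\pm e_a)|\le z\cdot\bigl(g(u)-g(\pm e_a)\bigr)\le2\|z\|_\infty .
\]
For (iii), consider the report obtained from $u$ by exchanging coordinates $a$ and $b$. Truthfulness and neutrality give $(u_b-u_a)(g_b(u)-g_a(u))\ge0$. So at least $j$ other alternatives are as likely as $a$.
\end{proof}

\section{Improved impossibility result}

This section proves the two lower bounds. Section~\ref{sec:instances} defines the instances and computes their welfare. Section~\ref{sec:reflection} replaces an arbitrary truthful mechanism by one that satisfies the reflection identity. Sections~\ref{sec:line} and~\ref{sec:unanimous} bound such a mechanism by its values on unanimous profiles. Section~\ref{sec:ordinal} turns this into an ordinal bound on our instances, and Section~\ref{sec:prior} averages over the number of favorites.

\subsection{Instance Construction}\label{sec:instances}

Assume $m\ge4$, and fix a target alternative $a$. Let $1\le k\le m/2+1$ and $1\le s\le n$.

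\begin{definition}
A \emph{supporter of rank $k$} has utility $\one_S+\frac12e_a$, where $a\notin S$ and $|S|=k-1$. A \emph{bystander} has a utility $u$ with $u_a=0$, at least $\lfloor(m-1)/2\rfloor$ positive coordinates, and at least as many negative coordinates. A \emph{$(k,s)$-profile} consists of $s$ supporters of rank $k$ and $n-s$ bystanders.
\end{definition}

\begin{lemma}\label{lem:welfare}
There are $(k,s)$-profiles with the following welfare.
\begin{enumerate}
\item For unit-range utilities and $k\ge2$: $W_a\ge s/2$, and $W_b\le\frac2m\bigl(s(k-1)+n\bigr)+3$ for all $b\ne a$.
\item For unit-sum utilities and $n\ge m$: $W_a\ge s/(2k)$, and $W_b\le9n/m$ for all $b\ne a$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the alternatives other than $a$ cyclically, and give each supporter the next $k-1$ of them as her set $S$. Each alternative then lies in at most $s(k-1)/(m-1)+1\le2s(k-1)/m+1$ of these sets. Call $z$ a \emph{sign vector} if $z_a=0$, exactly $\lfloor(m-1)/2\rfloor$ coordinates equal $1$, and the others equal $-1$.

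For (i), the supporters' vectors are already normalized, so $W_a\ge s/2$. Assign each bystander one alternative $b\ne a$, again cyclically. Give her the utility $e_b+z/(2n)$, where $z$ is a sign vector with $z_b=1$. After normalization she has value $1$ for $b$ and at most $1/n$ for everything else. The bystanders therefore contribute at most $2n/m+2$ to any alternative.

For (ii), a supporter's vector is divided by $k-\frac12$. She then has value at least $1/(2k)$ for $a$, and at most $2/k$ for each favorite. The supporters contribute at most $4s/m+2/k\le6n/m$ to any $b\ne a$. Give each bystander a sign vector as her utility. After adding $1$ to every coordinate, its entries are at most $2$ and sum to at least $m-1$. Her normalized values are thus at most $2/(m-1)\le3/m$.
\end{proof}

\subsection{The Reflection Identity}\label{sec:reflection}

We first show that a truthful mechanism is measurable, so that it can be differentiated in the sense of distributions.

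\begin{lemma}\label{lem:measurable}
A truthful unrestricted mechanism $f$ is Lebesgue measurable. If $u$ denotes the report of any one voter, then, as distributions on $\R^{mn}$,
\begin{equation}\label{eq:first}
\partial_{u_b}f_a=\partial_{u_a}f_b
\qquad\text{and}\qquad
\sum_au_a\,\partial_{u_b}f_a=0 .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of voters, starting from the trivial case of no voters. Let $h(u,\br)=u\cdot f(u,\br)$. This function is convex, hence continuous, in $u$. It is measurable in $\br$ by the induction hypothesis. It is therefore jointly measurable, and so are its one-sided partial derivatives $\partial^-_{u_a}h$ and $\partial^+_{u_a}h$.

By Lemma~\ref{lem:single}(i), $\partial^-_{u_a}h\le f_a\le\partial^+_{u_a}h$. For each $\br$ the two derivatives agree for almost every $u$, so by Fubini's theorem they agree almost everywhere. Hence $f_a$ is measurable. The integral formula in Lemma~\ref{lem:single}(i) shows that $f_a=\partial_{u_a}h$ as distributions, which gives the first identity in~\eqref{eq:first}. The second follows by differentiating $h=\sum_au_af_a$ with respect to $u_b$ and cancelling $f_b$.
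\end{proof}

The next lemma is the central step of the paper.

\begin{lemma}\label{lem:reflection}
Let $f$ be an anonymous truthful unrestricted mechanism. Let $u$ and $v$ denote the reports of two different voters, and suppress the other reports from the notation. Then, for all $a,b,c$, as distributions on $\R^{mn}$,
\[
\partial_{u_b}\partial_{v_c}\bigl[f_a(u,v)+f_a(-u,v)\bigr]=0 .
\]
\end{lemma}

\begin{proof}
Let $T_{abc}=\partial_{u_b}\partial_{v_c}f_a$. The first identity in~\eqref{eq:first}, applied to each of the two voters, shows that $T_{abc}$ is unchanged by exchanging $a$ with $b$, or $a$ with $c$. So it is symmetric in all three indices.

Apply $\partial_{v_c}\partial_{v_d}$ to the second identity in~\eqref{eq:first}, and use $\partial_{v_d}f_a=\partial_{v_a}f_d$. We obtain
\[
0=\sum_au_a\,\partial_{u_b}\partial_{v_c}\partial_{v_d}f_a
=\sum_au_a\,\partial_{v_a}T_{dbc}.
\]
Thus every component of $T$ is annihilated by the vector field $X=\sum_au_a\partial_{v_a}$. This field is divergence-free, and its flow is the shear $\Phi_\lambda(u,v)=(u,v+\lambda u)$. For any test function $\psi$,
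\[
\frac{d}{d\lambda}\langle T,\psi\circ\Phi_\lambda\rangle
=\langle T,X(\psi\circ\Phi_\lambda)\rangle
=-\langle XT,\psi\circ\Phi_\lambda\rangle=0 .
\]
So $T$ is invariant under $\Phi_\lambda$. Exchanging the roles of the two voters, $T$ is also invariant under the shears $(u,v)\mapsto(u+\lambda v,v)$. Composing three shears,
\[
(u,v)\ \mapsto\ (u+v,\,v)\ \mapsto\ (u+v,\,-u)\ \mapsto\ (v,\,-u),
\]
we find that $T(v,-u)=T(u,v)$.

Anonymity gives $T_{abc}(v,u)=T_{acb}(u,v)=T_{abc}(u,v)$. Together these imply $T(-u,v)=T(v,-u)=T(u,v)$. By the chain rule, the expression in the lemma equals $T_{abc}(u,v)-T_{abc}(-u,v)=0$.
\end{proof}

Lemma~\ref{lem:reflection} gives no information on null sets, and the corresponding pointwise identity can fail there. For instance, in a random serial dictatorship a voter gains influence when the other voters are exactly indifferent. We remove such behavior by passing to a limit.

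\begin{definition}
An unrestricted mechanism $f$ is \emph{regular} if it is symmetric and truthful and, for all $u,u'\in\R^m$, the vector
\[
f(u,\br)+f(-u,\br)-f(u',\br)-f(-u',\br)
\]
does not depend on $\br$.
\end{definition}

\begin{lemma}\label{lem:regular}
If a truthful mechanism has distortion at most $\rho$, then there is a regular mechanism with guarantee $\rho$.
\end{lemma}

\begin{proof}
Let $f$ be given by Observation~\ref{obs:extend}. Let $\mathbf G=(G^1,\dots,G^n)$ be a standard Gaussian vector in $\R^{mn}$, and put $f^\eps(\bu)=\E[f(\bu+\eps\mathbf G)]$. Fix a nonprincipal ultrafilter on $\mathbb N$, and let $f^*(\bu)\in\Delta$ be the limit of $f^{1/\ell}(\bu)$ along it. Such limits are linear, preserve weak inequalities, and agree with ordinary limits when those exist. Each $f^\eps$ is symmetric, so $f^*$ is symmetric.

\emph{Truthfulness.} Apply truthfulness of $f$ to voter $i$ with utility $u+\eps G^i$ and misreport $u'+\eps G^i$, the other reports being perturbed as well. Taking expectations gives
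\[
u\cdot f^\eps(u,\br)\ \ge\ u\cdot f^\eps(u',\br)-2\eps\,\E\|G^i\|_\infty .
\]
The error vanishes in the limit.

\emph{The guarantee.} The map $\nu$ is bounded and is continuous at nonconstant vectors. If $\bu$ consists of such vectors, the welfare vector of $\bu+\eps\mathbf G$ therefore converges in $L^1$ to the welfare vector $W$ of $\bu$. The guarantee of $f$ gives $W\cdot f^\eps(\bu)\ge\max_aW_a/\rho-o(1)$ as $\eps\to0$.

\emph{The identity.} The function $f^\eps(u,\br)+f^\eps(-u,\br)$ is the Gaussian convolution of the bounded function $f(u,\br)+f(-u,\br)$. It is smooth. By Lemma~\ref{lem:reflection}, its mixed derivatives in a coordinate of $u$ and a coordinate of $\br$ vanish everywhere. Hence the difference of its values at $(u,\br)$ and $(u',\br)$ does not depend on $\br$. This linear identity passes to $f^*$.
\end{proof}

\subsection{Two Voters on a Common Line}\label{sec:line}

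Suppose two voters agree about everything except alternative $a$. We show that the influence on $a$ of the less enthusiastic voter does not depend on how enthusiastic the other one is.

\begin{lemma}\label{lem:line}
Let $f$ be a truthful unrestricted mechanism. Fix the reports of all but two voters, and suppress them from the notation. For all $z\in\R^m$ and all real $s<t$,
\[
f_a(z+se_a,\,z+te_a)-f_a(-e_a,\,z+te_a)
=f_a(z+se_a,\,e_a)-f_a(-e_a,\,e_a).
\]
\end{lemma}

\begin{proof}
Write $q(s,t)=f_a(z+se_a,z+te_a)$. Let $h_1(s,t)$ and $h_2(s,t)$ be the expected utilities of the two voters at this profile. Then $h_2-h_1=(t-s)q$. By Lemma~\ref{lem:single}(i), $h_1$ is an antiderivative of $q$ in $s$, and $h_2$ is an antiderivative of $q$ in $t$.

Fix $s_0<s_1<t_0<t_1$. For $(s,t)\in[s_0,s_1]\times[t_0,t_1]$ and any function $\psi$, write
\[
\square\psi=\psi(s,t)-\psi(s_0,t)-\psi(s,t_0)+\psi(s_0,t_0).
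\]
Let $Y(s,t)=\square q$, and put
\[
\alpha=(s-s_0)\bigl(q(s_0,t)-q(s_0,t_0)\bigr),\qquad
\beta=(t-t_0)\bigl(q(s,t_0)-q(s_0,t_0)\bigr).
\]
Direct expansion gives
\begin{gather*}
\square h_1=\int_{s_0}^sY(\sigma,t)\,d\sigma+\alpha,\qquad
\square h_2=\int_{t_0}^tY(s,\tau)\,d\tau+\beta,\\
\square\bigl((t-s)q\bigr)=(t-s)Y(s,t)-\alpha+\beta .
\end{gather*}
Therefore
\[
(t-s)\,Y(s,t)=\int_{t_0}^tY(s,\tau)\,d\tau-\int_{s_0}^sY(\sigma,t)\,d\sigma .
\]
For $\lambda>0$, let $C_\lambda<\infty$ be the supremum of $|Y(s,t)|e^{-\lambda(s+t)}$ over the rectangle. The last equation gives $(t_0-s_1)C_\lambda\le2C_\lambda/\lambda$. Taking $\lambda>2/(t_0-s_1)$ forces $Y=0$. In particular,
\[
q(s_1,t_0)-q(s_0,t_0)=q(s_1,t_1)-q(s_0,t_1).
\]
Now let $s_0\to-\infty$ and $t_1\to\infty$, and apply Lemma~\ref{lem:single}(ii).
\end{proof}

\subsection{Reduction to Unanimous Profiles}\label{sec:unanimous}

For the rest of this section, $f$ is regular and $F(u)=f(u,\dots,u)$. The map $F$ is neutral. It is also truthful. Indeed, starting from $(u,\dots,u)$, switch the voters to $u'$ one at a time. No switch increases $u\cdot f$, so $u\cdot F(u)\ge u\cdot F(u')$.

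Fix an alternative $a$. For $0\le j\le n-1$, let $\br_j$ consist of $j$ copies of $e_a$ and $n-1-j$ copies of $-e_a$. Define the total influence of a report $u$ against these backgrounds by
\[
M(u)=\sum_{j=0}^{n-1}\bigl(f_a(u,\br_j)-f_a(-e_a,\br_j)\bigr).
\]
By anonymity, the sum telescopes when $u=e_a$, so that
\begin{equation}\label{eq:telescope}
M(e_a)=F_a(e_a)-F_a(-e_a).
\end{equation}

\begin{lemma}\label{lem:influence}
For all $u\in\R^m$ and $\delta>0$, we have $M(u)\le F_a(u+\delta e_a)-F_a(-e_a)$.
\end{lemma}

\begin{proof}
Choose $\delta>s_1>\dots>s_n>0$. Start with all voters reporting $-e_a$. For $j=1,\dots,n$, move voter $j$ to $u+s_je_a$.

When voter $j$ moves, each earlier voter $i$ reports $u+s_ie_a$ with $s_i>s_j$. By Lemma~\ref{lem:line}, we may replace these reports by $e_a$, one at a time, without changing the increase in $f_a$ caused by the move. This increase is therefore
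\[
f_a(u+s_je_a,\br_{j-1})-f_a(-e_a,\br_{j-1})\ \ge\ f_a(u,\br_{j-1})-f_a(-e_a,\br_{j-1}).
\]
Summing over $j$, the final value of $f_a$ is at least $F_a(-e_a)+M(u)$. By Lemma~\ref{lem:single}(i), applied to each voter in turn, that final value is at most $F_a(u+\delta e_a)$.
\end{proof}

\begin{theorem}\label{thm:domination}
Let $f$ be regular. For every profile $\bu$, every alternative $a$, and every $\delta>0$,
\[
f_a(\bu)\ \le\ \frac1n\sum_{i=1}^n\Bigl(F_a(u^i+\delta e_a)+F_a(-u^i+\delta e_a)\Bigr).
\]
\end{theorem}

\begin{proof}
By regularity, the quantity
\[
D(u)=f_a(e_a,\br)+f_a(-e_a,\br)-f_a(u,\br)-f_a(-u,\br)
\]
does not depend on $\br$. Lemma~\ref{lem:single}(ii) gives $f_a(-u,\br)\ge f_a(-e_a,\br)$, and hence
\[
f_a(u,\br)\le f_a(e_a,\br)-D(u)\qquad\text{for every }\br .
\]
Replacing the reports in $\bu$ by $e_a$ one at a time, we obtain
\begin{equation}\label{eq:replace}
f_a(\bu)\le F_a(e_a)-\sum_{i=1}^nD(u^i).
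\end{equation}
To bound $D(u)$ from below, evaluate it at $\br_0,\dots,\br_{n-1}$ and add. By~\eqref{eq:telescope} and Lemma~\ref{lem:influence},
\begin{align*}
nD(u)&=M(e_a)-M(u)-M(-u)\\
&\ge F_a(e_a)+F_a(-e_a)-F_a(u+\delta e_a)-F_a(-u+\delta e_a).
\end{align*}
Substitute this into~\eqref{eq:replace} and use $F_a(-e_a)\ge0$.
\end{proof}

\subsection{Reduction from Cardinal to Ordinal}\label{sec:ordinal}

On our instances, the right-hand side of Theorem~\ref{thm:domination} can be bounded using only the rank of the target.

\begin{theorem}\label{thm:ordinal}
Let $f$ be regular and $m\ge4$. There are weights $w_1,\dots,w_m\ge0$ with $\sum_kw_k=1$ such that every $(k,s)$-profile $\bu$ with target $a$ satisfies
\[
f_a(\bu)\le2\,\frac sn\,w_k+\frac4m .
\]
\end{theorem}

\begin{proof}
By neutrality, $\one_S\cdot F(\one_S)$ depends only on $|S|$. Denote it by $\varphi(|S|)$, and let $w_k=\varphi(k)-\varphi(k-1)$. Since $\varphi(0)=0$ and $\varphi(m)=1$, the weights sum to $1$. For $|S|=k-1$ and $a\notin S$, Lemma~\ref{lem:single}(i) applied to $F$ gives
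\begin{equation}\label{eq:weight}
w_k=\int_0^1F_a(\one_S+\sigma e_a)\,d\sigma\ \ge\ (1-\theta)\,F_a(\one_S+\theta e_a)
\qquad(0\le\theta<1).
\end{equation}
In particular, $w_k\ge0$.

Let $\delta>0$ be smaller than the absolute value of every nonzero entry of $\bu$. If $u$ is a supporter, then~\eqref{eq:weight} gives $F_a(u+\delta e_a)\le w_k/(\frac12-\delta)$. The vector $-u+\delta e_a$ has $m-k$ coordinates above its $a$-th coordinate. So Lemma~\ref{lem:single}(iii) gives
\[
F_a(-u+\delta e_a)\le\frac1{m-k+1}\le\frac2m .
\]
If $u$ is a bystander, each of the vectors $\pm u+\delta e_a$ has at least $\lfloor(m-1)/2\rfloor$ coordinates above its $a$-th coordinate. Thus $F_a(\pm u+\delta e_a)\le2/m$. Apply Theorem~\ref{thm:domination} and let $\delta\to0$.
\end{proof}

\subsection{Averaging over the Rank}\label{sec:prior}

Suppose a truthful mechanism has finite distortion $\rho$. Let $f$ be the regular mechanism of Lemma~\ref{lem:regular}, and let $w$ be its weights. On any profile, the expected welfare is at most $f_a(\bu)W_a+\max_{b\ne a}W_b$. By Theorem~\ref{thm:ordinal}, every $(k,s)$-profile therefore satisfies
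\begin{equation}\label{eq:master}
\frac1\rho\ \le\ 2\,\frac sn\,w_k+\frac4m+\frac{\max_{b\ne a}W_b}{W_a}.
\end{equation}
Both lower bounds follow by averaging~\eqref{eq:master} over a prior on $k$.

\begin{theorem}\label{thm:range}
For all $n\ge1$ and $m\ge2$, every truthful mechanism for unit-range utilities has distortion at least $R/26$, where $R=\min\{n,(nm)^{1/3},m^{2/3}\}$.
\end{theorem}

\begin{proof}
Distortion is always at least $1$, so we may assume $R\ge4$. Then $m\ge8$. Put $N=\min\{n,m\}$, so that $R=\min\{n,(mN)^{1/3}\}$. We have $R\le N$, $R^3\le mN$, and $R^2\ge N$. Let
\[
s=\Bigl\lceil\frac{Rn}N\Bigr\rceil,\qquad K=\Bigl\lceil\frac{R^2}N\Bigr\rceil .
\]
Then $s\le n$ and $s\le2Rn/N$. Also $K\le2R^2/N\le2m/R\le m/2$.

Draw $k$ uniformly from $\{2,\dots,K+1\}$, and take the profile of Lemma~\ref{lem:welfare}(i). Since $\E[w_k]\le1/K$, the first term of~\eqref{eq:master} has expectation at most $2s/(nK)\le4/R$. The second term is at most $4/R$. The third is at most
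\[
\frac{4K}m+\frac{4n/m+6}s\ \le\ \frac8R+\frac{10n}{Ns}\ \le\ \frac{18}R .
\]
Hence $1/\rho\le26/R$.
\end{proof}

\begin{theorem}\label{thm:sum}
For all $n\ge m\ge2$, every truthful mechanism for unit-sum utilities has distortion at least $\sqrt{m\ln m}/46$.
\end{theorem}

\begin{proof}
The bound is below $1$ for $m\le64$, so assume $m\ge65$. Let $K=\lceil m^{1/3}\rceil\ge5$. Then $K^2H_K\le K^3/2\le(K-1)^3<m$, and in particular $K\le m/2$. For $1\le k\le K$, put
\[
x_k=k\sqrt{H_K/m}\le1,\qquad s_k=\lceil x_kn\rceil .
\]
Since $x_kn\ge1$, we have $s_k\le2x_kn$. For the $(k,s_k)$-profile of Lemma~\ref{lem:welfare}(ii), inequality~\eqref{eq:master} gives
\[
\frac1\rho\ \le\ 4x_kw_k+\frac4m+\frac{18k}{x_km}
\ =\ 4kw_k\sqrt{\frac{H_K}m}+\frac4m+\frac{18}{\sqrt{mH_K}} .
\]
Draw $k\in[K]$ with probability $1/(kH_K)$. Then $\E[kw_k]\le1/H_K$, and so $1/\rho\le26/\sqrt{mH_K}$. Finally, $H_K\ge(\ln m)/3$ and $26\sqrt3<46$.
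\end{proof}

\section{Matching ordinal mechanisms}\label{sec:upper}

We now verify that both bounds are tight. Each mechanism below draws a uniformly random voter and selects her $k$-th ranked alternative with a probability that is nonincreasing in $k$. Ties are broken in a fixed order. Such a mechanism is truthful: a voter matters only when she is drawn, and in that case her true ranking pairs the largest probabilities with her largest utilities. Throughout, $a$ is an optimal alternative and $x=W_a/n\in(0,1]$.

\subsection{Unit-range utilities}

Let $N=\min\{n,m\}$ and $K=\lceil(m^2/N)^{1/3}\rceil\le m$. The mechanism runs one of three branches, each with probability $1/3$:
\begin{enumerate}
\item select the top alternative of a random voter;
\item select uniformly among the top $K$ alternatives of a random voter;
\item select uniformly among all alternatives.
\end{enumerate}
For $n\ge m$, the resulting order $m^{2/3}$ is due to Lee~\cite{Lee19}.

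\begin{theorem}\label{thm:range-upper}
This mechanism has distortion at most $6\min\{n,(nm)^{1/3},m^{2/3}\}$ for unit-range utilities.
\end{theorem}

\begin{proof}
Let $n_b$ be the number of voters who rank $b$ first. Then $W_b\ge n_b$, and at most $N$ of the numbers $n_b$ are nonzero. The first branch thus has welfare at least $\sum_bn_b^2/n\ge n/N$, which is a fraction $1/(xN)\ge1/n$ of the optimum. So the distortion is at most $3n$.

Write $W_a=Y+Z$, where $Y$ is the contribution of the voters who rank $a$ among their top $K$. Suppose first that $Z\ge W_a/2$. Every voter contributing to $Z$ values at least $K$ alternatives as much as $a$. The third branch then has welfare at least $KZ/m\ge\frac12(mN)^{-1/3}W_a$.

Otherwise $Y\ge W_a/2$, so at least $xn/2$ voters rank $a$ among their top $K$. The second branch selects $a$ with probability at least $x/(2K)$. The fractions of the optimum obtained by the first two branches then sum to at least
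\[
\frac1{xN}+\frac x{2K}\ \ge\ \sqrt{\frac2{KN}}\ \ge\ (mN)^{-1/3}.
\]
In both cases the distortion is at most $6(mN)^{1/3}$.
\end{proof}

\subsection{Unit-sum utilities}

The harmonic rule of~\cite{BCH15} has two equally likely branches. The first selects a uniformly random alternative. The second draws a random voter and selects her $k$-th choice with probability $1/(kH_m)$. We include its known analysis for completeness.

\begin{theorem}[\cite{BCH15,BDG18}]\label{thm:sum-upper}
The harmonic rule has distortion at most $\sqrt{mH_m}$ for unit-sum utilities.
\end{theorem}

\begin{proof}
The first branch has welfare $n/m=W_a/(xm)$. A voter who ranks $a$ in position $k$ values it at most $1/k$, so the second branch selects $a$ with probability at least $x/H_m$. The rule therefore obtains at least a fraction
\[
\frac12\Bigl(\frac1{xm}+\frac x{H_m}\Bigr)\ \ge\ \frac1{\sqrt{mH_m}}
\]
of the optimum.
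\end{proof}

Combining these guarantees with Theorems~\ref{thm:range} and~\ref{thm:sum} gives our final result.

\begin{theorem}
The optimal distortion of truthful randomized voting mechanisms is
\[
\Theta\bigl(\min\{n,(nm)^{1/3},m^{2/3}\}\bigr)
\]
for unit-range utilities. It is $\Theta(\sqrt{m\log m})$ for unit-sum utilities when $n\ge m$. Ordinal mechanisms attain both bounds.
\end{theorem}

\section{Conclusion and Future Directions}

A truthful mechanism may see exactly which alternative is best and still be unable to select it with more than a small probability. Theorem~\ref{thm:domination} gives the reason. After regularization, the probability of each alternative is bounded by a sum of separate contributions from the voters, so the mechanism gains little from detecting agreement among them.

A first direction concerns constants. We have not determined the leading constants, and the separation for three alternatives in~\cite{FM14} suggests that they may differ between cardinal and ordinal mechanisms. We have also not determined the dependence on $n$ for unit-sum utilities when $n<m$.

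A second direction is a characterization. Lemma~\ref{lem:reflection} is consistent with every regular mechanism being a limit of mixtures of single-voter rules and votes between two fixed lotteries, as in~\cite{BBS98}. It does not prove this, and it would be interesting to know whether other regular mechanisms exist.

Finally, the proof of Lemma~\ref{lem:reflection} uses only anonymity, bounded outcomes, and truthfulness for all linear utilities. It applies unchanged to committee selection and participatory budgeting when voters may report arbitrary real additive utilities, and it may lead to tight cardinal bounds for those problems.

\end{document}
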